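# Distributed Optimization over Gossip Networks at the Speed of Rumor Spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ nodes that minimize the sum of their private convex costs while each link of the network wakes up at random, at its own rate. Known linear convergence rates in this setting depend on the spectral gap of the network. We show that, on every network, the governing quantity is instead the time $T$ needed to spread one rumor. The nodes can compute an exact sum in time $TN^{o(1)}$ with messages of $O(\log N)$ bits, whereas time $T$ is necessary even with unbounded messages. Consequently, a smooth strongly convex problem with condition number $\gamma$ is solved to accuracy $\epsilon$ in time $TN^{o(1)}\sqrt{\gamma}\log(1/\epsilon)$, up to logarithmic factors. On each network, zero-respecting methods need time $\Omega(T\sqrt{\gamma}\log(1/\epsilon))$. For an arbitrary, unknown sequence of connected graphs, we also reduce the cost of summation with short messages from nearly quadratic in $N$ to $O(N^{4/3}\log N)$ rounds.

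**Keywords:** Distributed optimization, convergence rate, randomized gossip, time-varying networks, consensus.

## I. Introduction

### A. Motivation

Each node $i$ in $\mathcal V=\{1,\dots,N\}$ knows a convex cost $f_i:\mathbb R^d\to\mathbb R$, and all nodes seek the solution of

$$\text{minimize}\quad f(x):=\sum_{i=1}^N f_i(x).\tag{1}$$

Jakovetić, Moura, and Xavier [1] proved that deterministic and randomized distributed augmented Lagrangian (AL) methods solve (1) at linear rates. Their central concern was how these rates depend on the network, and their bounds express this dependence through the spectral gap. For fixed, synchronous networks, optimal worst-case rates are now known [2], [3].

Much less is known when communication is random. In the standard gossip model [4], link $e$ wakes up at the ticks of a Poisson clock of rate $w_e$, and its endpoints then exchange a short message. Different networks call for different methods:

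- On a chain with unit rates, one should add the values along the chain. This takes time of order $N$, while pairwise averaging takes order $N^2$.
- On a complete graph with rates $1/N$, waiting for any prescribed link takes time $N$. Pairwise averaging takes order $\log N$.

A general network can nest such structures inside each other at many scales.

One limit applies to every method: information must have time to travel from each node to every other. Flooding attains this limit for a single rumor, because duplicates of a rumor do no harm. A sum is harder, since each term must be counted exactly once and a short message cannot list the terms that it contains. We ask whether summation, and hence optimization, is inherently slower than spreading a rumor.

### B. Contributions

Let $T$ be the largest, over pairs of nodes, of the median time that a rumor needs to travel between them. Let $\gamma$ be the condition number of $f$.

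1. *Summation is almost as fast as rumor spreading.* On every gossip network, all nodes can learn the exact sum of their input bits, using $O(\log N)$ bits per message, in time
$$T\exp\big(O(\sqrt{\log N\log\log N})\big)=TN^{o(1)}.$$
No protocol takes less than $T$ (Theorem 2).

2. *The rate of distributed optimization is determined on every gossip network.* Problem (1) is solved in time $TN^{o(1)}\sqrt\gamma\log(1/\epsilon)$, up to factors polylogarithmic in $d$, $\gamma$, and $\log(1/\epsilon)$ (Theorem 9). Each individual network has the lower bound $\Omega(T\sqrt\gamma\log(1/\epsilon))$ (Theorem 10).

3. *Time-varying networks do not require quadratic time.* If the graph is connected in each round but otherwise arbitrary and unknown, then $O(N^{4/3}\log N)$ rounds with $O(\log N)$-bit messages suffice for summation (Theorem 7).

These results have limits. The gossip protocol is designed offline from the link rates, which must be known within a factor of two. We do not know whether its $N^{o(1)}$ overhead is necessary, or whether the exponent $4/3$ is optimal. Theorem 10 concerns the usual class of zero-respecting methods, while the lower bound in Theorem 2 is unconditional.

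### C. Related work

**Fixed networks.** References [2], [3] give methods that need $O(\sqrt{\gamma/\lambda_2}\log(1/\epsilon))$ rounds, where $\lambda_2$ is the normalized spectral gap and $\gamma$ bounds the local condition numbers. Reference [2] also shows that summing gradients along a spanning tree replaces $\lambda_2^{-1/2}$ by the diameter. Recent work treats global condition numbers [5] and bandwidth constraints [6].

**Randomized gossip.** Let $\chi_1$ be the inverse spectral gap of the Laplacian with weights $w_e$, and let $\chi_2$ be the largest effective resistance of a link. Pairwise averaging has time constant of order $\chi_1$ [4]. Accelerated gossip reduces this to $\sqrt{\chi_1\chi_2}$ [7], which is also the network factor of the asynchronous optimization method in [8]. Faster schemes exploit special geometry, e.g., [9]. Section VI shows that the general bounds can exceed $T$ by a power of $N$.

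The closest result to Theorem 2 is due to Mosk-Aoyama and Shah [10]. They estimate a sum of positive numbers to relative error $\epsilon$ in $O(\epsilon^{-2})$ spreading times. That dependence on $\epsilon$ does not give a linear rate, and exact counting by this method costs order $N^2$ spreading times.

**Time-varying networks.** Averaging takes $O(N^2\log(1/\epsilon))$ rounds in [11]. Exact summation with $O(\log N)$-bit messages takes $O(N^2)$ rounds in [12] and $O(N^2/\log N)$ rounds in [13]. These results also allow graphs that adapt to the state of the algorithm, which ours does not. Time linear in $N$ is known for fixed graphs [14]. The optimal worst-case rate in terms of the Laplacian condition number is found in [15], but this number is of order $N^2$ on chains. We know of no earlier bound $N^{2-\Omega(1)}$ for exact summation with short messages on arbitrary connected graph sequences.

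**Techniques.** We use repeated merging of fragments, as in [16], and the standard decomposition of a graph into expanders [17]. Hierarchies with subpolynomial overhead are familiar from distributed routing [18]. The new step in Section III grows sets according to where a rumor first leaves them, and then uses time reversal to collect values at a single node. Section IV uses a Nash-type inequality [19]. The outer iteration is Nesterov's method [20] with differential quantization of gradients, as in [21]. The lower bound for optimization adapts the split chain of [22], [2] to random passage times.

**Paper organization.** Section II gives the models and the algorithm. Sections III and IV analyze summation over gossip networks and time-varying networks. Section V derives the optimization bounds, Section VI gives an example, and Section VII concludes.

**Notation.** The norm $\|\cdot\|$ is Euclidean, $e_i$ is the $i$-th coordinate vector, and $\log$ is the natural logarithm. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

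## II. Distributed Algorithms

### A. Optimization and network models

**Assumption 1 (Optimization model).** The $f_i$ are convex and twice continuously differentiable, and $h_{\min}I\preceq\nabla^2f(x)\preceq h_{\max}I$ for all $x$, with $h_{\min}>0$.

Write $\gamma=h_{\max}/h_{\min}$, and let $x^\star$ solve (1). Only the sum must be strongly convex, so this assumption is weaker than that of [1].

**Assumption 2 (Gossip network).** Each pair $e$ of nodes has an independent Poisson clock of rate $w_e\ge0$. The pairs with $w_e>0$, called links, form a connected graph on $N\ge 2$ nodes. At each tick, called an activation, the two endpoints exchange one message in each direction.

We write $i\leadsto j$ during a time interval if $i=j$, or if the links of some path from $i$ to $j$ are activated in order within that interval. We add "inside $U$" if all nodes of the path lie in $U$. The *spreading time* is

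$$T:=\min\{t:\ \mathbb P(i\leadsto j\text{ during }[0,t])\ge\tfrac12\ \text{ for all } i,j\}.\tag{2}$$

The clocks on $[0,t]$ have the same law after the time reversal $s\mapsto t-s$. Hence, for a node $u$ and a set $C$, over any fixed interval,

$$\mathbb P(u\leadsto\text{some node of }C\text{ inside }U)=\mathbb P(\text{some node of }C\leadsto u\text{ inside }U).\tag{3}$$

**Assumption 3 (Time-varying network).** Time proceeds in rounds, each with its own connected undirected graph on $\mathcal V$. The sequence of graphs is arbitrary, fixed in advance, and unknown to the nodes. In each round, a node learns its degree and makes two successive broadcasts to its neighbors.

**Global knowledge assumptions.** Nodes have private coins and, as in [1], a common clock. Local computation takes no time. Each node knows its index, $N$, $h_{\min}$, $h_{\max}$, and a number $R$ with $R\ge\|x^\star\|$ and $R\ge\max_i\|\nabla f_i(0)\|/h_{\max}$. Under Assumption 2, the protocol may also depend on the rates.

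### B. Summation protocols and the optimization method

A partition $\mathcal P$ of $\mathcal V$ is *$t$-summable* if there is a protocol of fixed duration $t$, with messages of $O(\log N)$ bits, that has the following property. For any assignment of one input bit to each node, with probability at least $3/4$, all nodes output the sum of the inputs in their own part.

Parts need not be connected, and a node may work on behalf of other parts. A *summation protocol* is such a protocol for the partition $\{\mathcal V\}$. Throughout, a node substitutes zero for any value that is missing, undefined, or out of range.

**Lemma 1 (Amplification).** Let $\mathcal P$ be $t$-summable, $b\ge2$, and $\delta\le 1/2$. Then integer inputs of absolute value below $2^b$ can be summed over all parts in time $O(tb\log(b/\delta))$, with failure probability at most $\delta$.

*Proof.* Treat separately the $b$ binary digits of the positive and of the negative parts of the inputs. For each digit, run the protocol $O(\log(b/\delta))$ times, and let each node take its most frequent output. The runs are independent. By Hoeffding's inequality, a majority of them are correct at all nodes, except with probability $\delta/(2b)$. ∎

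A *$\mathcal P$-call* is a use of Lemma 1 with $b=O(\log N)$ and $\delta=N^{-2}$. It takes time $O(t\log^2N)$.

Like the methods of [1], our method has inner and outer iterations. The outer step, however, is an accelerated gradient step. Put

$$\theta=\gamma^{-1/2},\qquad r=1-\theta/4,\qquad \Delta_k=\frac{\theta h_{\max}R\,r^k}{2N\sqrt d}.$$

> **Algorithm 1** (at node $i$)
>
> 1. **(Initialization)** Set $k=0$ and $x=z=g=\hat g_i=0$.
> 2. **(Local gradient)** Set $y=(x+\theta z)/(1+\theta)$. Round $(\nabla f_i(y)-\hat g_i)/\Delta_k$ to a nearest integer vector $\nu_i$, and add $\Delta_k\nu_i$ to $\hat g_i$.
> 3. **(Inner iterations)** Compute $\nu=\sum_j\nu_j$ with a summation protocol and Lemma 1, treating the $d$ coordinates in parallel. Add $\Delta_k\nu$ to $g$.
> 4. **(Outer iteration)** Set $x=y-g/h_{\max}$ and $z=(1-\theta)z+\theta y-\theta g/h_{\min}$.
> 5. Increase $k$ by one and return to step 2.

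## III. Analysis of Summation over Gossip Networks

### A. Summation time

**Theorem 2.** There is an absolute constant $c$ such that every network satisfying Assumption 2, with $N\ge3$, has a summation protocol of duration at most

$$T\exp\big(c\sqrt{\log N\log\log N}\big).\tag{4}$$

Conversely, every summation protocol has duration at least $T$, even if its messages are unbounded.

The proof starts from singletons and passes to coarser and coarser summable partitions. Merging parts in pairs would require $\log N$ levels, and a constant loss per level would then cost a power of $N$. We instead reduce the number of parts by a large factor $K$ while calling the previous protocol only polylogarithmically many times. The additional work costs a polynomial in $K$ times $T$, but it is additive.

### B. Auxiliary results and proof of Theorem 2

We assume that $N$ exceeds a large constant. Otherwise, flooding the inputs one at a time proves (4). Fix an integer $K$ with $2\le K\le N$ and a $t$-summable partition $\mathcal P$ with $p$ parts. We call these parts *clusters*.

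The first lemma joins clusters that can be reached from one node with moderate probability.

**Lemma 3 (Merging by flooding).** Let $\mathcal Y$ be a partition in which each part $Y$ is a union of at most $K$ clusters. Suppose that each $Y$ contains a node $u_Y$ such that, for every cluster $C\subseteq Y$,

$$\mathbb P(u_Y\leadsto\text{some node of }C\text{ inside }Y\text{ during }[0,T])\ge1/K.\tag{5}$$

Then $\mathcal Y$ is $O((t+K^2T)\log^2N)$-summable.

*Proof.* A $\mathcal P$-call first tells each node the sum of its cluster. There follow $K$ slots, each of length $\lceil3K\log N\rceil T$. In slot $h$, all nodes of the $h$-th cluster of $Y$ flood their common value inside $Y$. By (3) and (5), each subinterval of length $T$ delivers this value to $u_Y$ with probability at least $1/K$, independently. The delivery therefore fails with probability at most $N^{-3}$.

Node $u_Y$ adds one value from each slot and floods the total inside $Y$ for one more slot. By (5), each cluster of $Y$ then contains an informed node, except with probability $N^{-3}$. Two further $\mathcal P$-calls give each cluster the sum of the copies that it received and the number of these copies. Their ratio is the total.

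Different parts use disjoint links, so each message carries one value. The overall failure probability is $O(N^{-2})$. ∎

The next lemma joins parts whose contacts are frequent in total, even if each individual contact is very rare. Give weights $c_e\ge0$ to the links between different parts of a partition $\mathcal Y$. Let $c_{YY'}$ be the total weight between $Y$ and $Y'$, and put

$$m_Y=1+\Big\lceil2\sum_{Y'}c_{YY'}\Big\rceil,\qquad M=\sum_Ym_Y.$$

**Lemma 4 (Merging by averaging).** Let $\mathcal Y$ be $t'$-summable. Suppose that $c_e\le2KTw_e$ for all $e$ and that $2\le M\le6N^2$. Then $\mathcal Y$ has a coarsening $\mathcal Q$ that is $O((t'+KT)\log^5N)$-summable, and such that the links between different parts of $\mathcal Q$ have total weight at most $M/48$.

*Proof.* **Decomposition.** Set $\phi=1/(48\log_2M)$, and begin with the single piece $\mathcal Y$. Whenever a piece $P$ has a subset $X$ with $m(X)\le m(P)/2$ and $c(X,P\setminus X)<\phi\, m(X)$, split it into $X$ and $P\setminus X$. Charge $\phi m_Y$ to each $Y\in X$.

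Each charge at least halves the $m$-size of the piece containing $Y$, so $Y$ is charged at most $\log_2M$ times. The total weight cut is thus at most $M/48$. The final pieces define $\mathcal Q$. From now on, we discard the links between pieces.

Given numbers $y_Y$, let $z_Y$ be $y_Y$ minus the $m$-weighted mean of $y$ over the piece of $Y$. No final piece can be split, and $m_Y$ exceeds the weighted degree of $Y$. Cheeger's inequality [23], applied to each piece, therefore gives

$$\mathcal E:=\sum_{\{Y,Y'\}}c_{YY'}(y_Y-y_{Y'})^2\ \ge\ \frac{\phi^2}{2}\|z\|_m^2,\qquad \|z\|_m^2:=\sum_Ym_Yz_Y^2.\tag{6}$$

**Protocol.** Let $\Lambda=\lceil200M^{3/2}/\phi^2\rceil$. Each $Y$ has an integer mass $a_Y$, known to all its nodes, and a value $y_Y=a_Y/m_Y$. An initial $\mathcal Y$-call sets $a_Y$ to $\Lambda$ times the sum of the inputs in $Y$.

One step begins with a window of length $2KT$, during which the masses stay fixed. Each activation of $e$ is accepted with probability $c_e/(2KTw_e)$, according to a coin tossed by the endpoint of smaller index. The numbers of accepted activations are then independent Poisson variables with means $c_e$.

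At an accepted activation between $Y$ and $Y'$, the endpoints record a transfer of $(y_Y-y_{Y'})/2$ from $Y$ to $Y'$, rounded toward zero to an integer. After the window, a $\mathcal Y$-call adds the records and updates the masses.

**Convergence.** Consider the ideal process in which all calls are correct and integers have no size limit. It conserves the mass of each piece. Let $n_{YY'}$ count the accepted activations between $Y$ and $Y'$. Without rounding, a step changes $\|z\|_m^2$ by

$$-\sum_{\{Y,Y'\}}n_{YY'}(y_Y-y_{Y'})^2+\frac14\sum_Y\frac1{m_Y}\Big(\sum_{Y'}n_{YY'}(y_Y-y_{Y'})\Big)^2.$$

By the Poisson variance formula and the Cauchy–Schwarz inequality,

$$\mathbb E\Big(\sum_{Y'}n_{YY'}(y_Y-y_{Y'})\Big)^2\le\Big(1+\sum_{Y'}c_{YY'}\Big)\sum_{Y'}c_{YY'}(y_Y-y_{Y'})^2.$$

The first factor on the right is at most $m_Y$. The expected change is thus at most $-\mathcal E/2$, which by (6) is at most $-\phi^2\|z\|_m^2/4$.

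Rounding perturbs $z$ by a vector with expected squared norm at most $\sum_Y\mathbb E(\sum_{Y'}n_{YY'})^2/m_Y\le M$. Let $\sigma_s^2=\mathbb E\|z\|_m^2$ after $s$ steps. Minkowski's inequality gives

$$\sigma_{s+1}\le(1-\phi^2/8)\sigma_s+\sqrt M,\qquad \sigma_0\le\Lambda N.\tag{7}$$

After $s=\lceil8\phi^{-2}\log(\Lambda N)\rceil=O(\log^3N)$ steps, we have $\sigma_s\le9\sqrt M/\phi^2$. Hence $\|z\|_m<\Lambda/(2M)$ with probability at least $0.99$. On this event, for each $Y$ in a piece $P$, the integer nearest to $m(P)y_Y/\Lambda$ is the sum of the inputs in $P$. The nodes output this integer.

**Message size.** By (7), $\sigma_s\le2\Lambda N$ for all $s$. By Markov's inequality, with probability $1-O(N^{-1}\log^3N)$, every step has $\|z\|_m\le\Lambda N^2$ and at most $MN$ accepted activations. All integers then have $O(\log N)$ bits, and the actual process follows the ideal one unless one of its $O(\log^3N)$ calls fails. The success probability exceeds $3/4$, and the duration is as claimed. ∎

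We now show that these two operations always make progress. A rumor that leaves a set either has a likely destination, which can be annexed by Lemma 3, or has many possible destinations, which can be joined by Lemma 4.

**Lemma 5 (One layer).** Let $S\subseteq\mathcal P$ with $|S|\ge\max\{2,p/K\}$. Then $\mathcal P$ has an $O((t+K^2T)\log^7N)$-summable coarsening $\mathcal Q$ in which at most $\frac34|S|+4p/K$ parts contain a cluster of $S$.

*Proof.* **Growing the sets.** For each $D\in S$, choose a node $u_D\in D$ and start with $Y_D=D$. A cluster is *free* if it lies in none of the sets $Y_D$.

Release a rumor at $u_D$ at time zero. Let $q_D(e)$ be the probability that it first leaves the current set $Y_D$ along link $e$, and does so by time $T$. Since $|S|\ge2$, some node lies outside $Y_D$. By (2), and because leaving along $e$ requires an activation of $e$,

$$\tfrac12\le\sum_eq_D(e)\le1,\qquad q_D(e)\le Tw_e.\tag{8}$$

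Let $q_D(C)$ be the sum of $q_D(e)$ over the links from $Y_D$ into a cluster $C$.

Process the clusters $D\in S$ one after another. While $Y_D$ has fewer than $K$ clusters and some free cluster $C$ has $q_D(C)\ge1/K$, add $C$ to $Y_D$ and recompute $q_D$. No cluster ever becomes free again. At the end, therefore, each $D$ satisfies

$$Y_D\text{ has }K\text{ clusters,}\quad\text{or}\quad q_D(C)<1/K\text{ for every free }C.\tag{9}$$

Let $\mathcal Y$ consist of the sets $Y_D$ and the free clusters. When $C$ was added to $Y_D$, the rumor reached it inside $Y_D\cup C$ by time $T$ with probability at least $1/K$. Later additions preserve this property. Thus (5) holds, and Lemma 3 applies to $\mathcal Y$.

**Choosing the weights.** Set $c_e=K\sum_{D\in S}q_D(e)$. The sets $Y_D$ are disjoint, so at most two terms are nonzero. By (8), $c_e\le2KTw_e$ and $\sum_ec_e\le K|S|$. It follows that

$$M\le4K|S|+2p\le6K|S|\le 6N^2.$$

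Lemma 4 now yields a coarsening $\mathcal Q$ with the stated summation time, whose crossing links have total weight at most $K|S|/8$.

**Counting.** Call $D$ *bad* if the crossing links have total $q_D$-mass greater than $1/4$. Each bad $D$ contributes more than $K/4$ to the crossing weight, so at most $|S|/2$ clusters are bad. Call a part of $\mathcal Q$ *large* if it has at least $K/4$ clusters. There are at most $4p/K$ large parts.

Suppose that a part contains exactly one cluster $D$ of $S$, and that $D$ is not bad. By (8), the free clusters of that part carry $q_D$-mass at least $1/4$. In either case of (9), the part is large.

Hence, among the parts that are not large, some number $s\le|S|/2$ contain exactly one cluster of $S$, and at most $(|S|-s)/2$ contain two or more. These numbers add up to at most $\frac34|S|$. ∎

We next apply Lemma 5 repeatedly. Every layer is built from the same partition $\mathcal P$, so the costs of the layers add.

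**Lemma 6 (One level).** There is an $O((t+K^2T)\log^{10}N)$-summable partition with at most $\max\{1,32p/K\}$ parts.

*Proof.* Put $S_0=\mathcal P$. While $|S_l|>\max\{1,32p/K\}$, apply Lemma 5 to $S_l$ and obtain $\mathcal Q_l$. In each part of $\mathcal Q_l$ that contains clusters of $S_l$, keep one of them and make the others its children. The kept clusters form $S_{l+1}$.

We have $|S_{l+1}|\le\frac78|S_l|$, so there are $O(\log N)$ layers. They define a forest on the clusters with at most $\max\{1,32p/K\}$ trees. The new parts are the unions of the clusters in each tree.

To sum over them, first make a $\mathcal P$-call, which gives each cluster a value. Then go through the layers in increasing order. In layer $l$, one node of each cluster of $S_l$ enters that cluster's value into a $\mathcal Q_l$-call, and all other nodes enter zero. Each kept cluster takes the result as its new value. At the end, each root holds the total of its tree.

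Now go through the layers in decreasing order. In layer $l$, one node of each cluster of $S_{l+1}$ enters the total of its tree into a $\mathcal Q_l$-call, and all other nodes enter zero. Each part has at most one such cluster, so its children from that layer learn the total. Altogether there are $O(\log N)$ calls, which gives the stated time and success probability. ∎

*Proof of Theorem 2.* Take $K=\lceil\exp\sqrt{\log N\log\log N}\,\rceil$. The partition into singletons is $0$-summable. After

$$J=\lceil\log N/\log(K/32)\rceil=O\big(\sqrt{\log N/\log\log N}\big)$$

applications of Lemma 6, one part remains. The durations satisfy $t_{j+1}\le c'(t_j+K^2T)\log^{10}N$ for an absolute constant $c'\ge1$. Hence $t_J\le(2c'\log^{10}N)^JK^2T$, which gives (4).

Messages do not grow with the level. Each one is either a flooding or averaging message of the current level, or a message of the previous protocol run on input bits.

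For the converse, let $t<T$. Some pair $i,j$ has $\mathbb P(i\leadsto j\text{ during }[0,t])<1/2$. Run a protocol of duration $t$ on two inputs that differ only at $i$, with the same clocks and coins. The two outputs of $j$ agree unless $i\leadsto j$. But both runs are correct with probability at least $1/2$, and the outputs then differ. This is a contradiction. ∎

*Remark (Inexact rates).* The protocol remains correct if each actual rate lies between its design value and twice that value. Additional activations only help in Lemma 3. In Lemma 4, the Poisson means lie in $[c_e,2c_e]$. This preserves (6), and the factor two in the definition of $m_Y$ preserves the variance bounds.

## IV. Analysis of Summation over Time-Varying Networks

**Theorem 7.** Under Assumption 3, there is a summation protocol of $O(N^{4/3}\log N)$ rounds.

We do not wait for averaging to reach consensus. Instead, random sampling replaces the values by independent zero-mean errors, and averaging removes such errors much sooner.

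In a given round, let $O_i$ be the neighborhood of node $i$, including $i$, and let $n_i=|O_i|$. The two broadcasts implement the map

$$\bar v_j=\frac{\sum_{i\in O_j}v_i/n_i}{\sum_{i\in O_j}1/n_i},\qquad (Wv)_i=\frac1{n_i}\sum_{j\in O_i}\bar v_j.$$

The matrix $W$ is symmetric and stochastic. By Jensen's inequality,

$$\|Wv\|^2\le\sum_j\sum_{i\in O_j}\frac{\bar v_j^2}{n_i}=\|v\|^2-\mathcal D(v),\qquad \mathcal D(v):=\sum_j\sum_{i\in O_j}\frac{(v_i-\bar v_j)^2}{n_i}.\tag{10}$$

We may again assume that $N$ is large. Set $n=\lceil N^{2/3}\rceil$.

**Lemma 8 (Dispersion).** If $\Phi$ is the product of the matrices $W$ over $2000n^2$ consecutive rounds, then $\|\Phi e_i\|^2\le1/(4n)$ for every $i$.

*Proof.* Let $v$ be a probability vector with $s:=\|v\|^2\ge1/(4n)$. Some node $i_0$ has $v_{i_0}\ge s$. The set $U=\{i:v_i>s/2\}$ has fewer than $8n$ nodes, so $U\ne\mathcal V$. Put $H=16n$. Then $2|U|\le H$ and $N/H\le H$.

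Form an electrical network with vertices $i$ and $\bar j$, where $i,j\in\mathcal V$. Place a resistance $n_i$ between $i$ and $\bar j$ whenever $i\in O_j$. Then $\mathcal D(v)$ is the energy of a potential that is at least $s$ at $i_0$ and at most $s/2$ on $\mathcal V\setminus U$. We claim that the effective resistance between $i_0$ and $\mathcal V\setminus U$ is at most $7H$.

If $n_{i_0}>H$, there are at least $H/2$ edge-disjoint routes $i_0,\bar j,j$ with $j\in O_{i_0}\setminus U$. Each has resistance at most $2N$, so together they have resistance at most $4N/H\le4H$.

Otherwise, take a shortest path $i_0,\dots,i_m$ from $i_0$ to $\mathcal V\setminus U$ in the current graph. Let $l$ be the first index with $n_{i_l}>H$, or let $l=m$ if there is none. For $h\le m-2$, the set $O_{i_h}$ lies in $U$, and each node belongs to at most three of these sets. The route $i_0,\bar i_1,i_1,\dots,i_{l-1},\bar i_l$ therefore has resistance at most

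$$2\sum_{h<l}n_{i_h}\le2(3|U|+H)\le5H.$$

If $n_{i_l}>H$, at least $H/2$ parallel resistors join $\bar i_l$ to $\mathcal V\setminus U$, and they add at most $2N/H\le2H$. If not, then $l=m$, and the resistor from $\bar i_m$ to $i_m$ adds at most $H$. This proves the claim.

It follows that $\mathcal D(v)\ge(s/2)^2/(7H)=s^2/(448n)$. By (10), $1/s$ never decreases, and it grows by at least $1/(448n)$ per round as long as it is at most $4n$. Thus $2000n^2$ rounds suffice. ∎

*Proof of Theorem 7.* Node $i$ holds a residual $v_i$, initially its input, and a deposit, initially zero. There are $J=\lceil\log_2(16N)\rceil$ phases. At the start of a phase, each node, independently with probability $1/n$, moves the amount $nv_i$ from its residual to its deposit. The nodes then apply $W$ to the residuals for $2000n^2$ rounds. The total of all residuals and deposits is invariant.

Given $v$, the residuals after sampling are independent, with mean zero and variances $(n-1)v_i^2$. The matrix $\Phi$ does not depend on the coins. By Lemma 8, the residual $v^+$ at the end of the phase satisfies

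$$\mathbb E\big[\|v^+\|^2\mid v\big]=\sum_i(n-1)v_i^2\|\Phi e_i\|^2\le\tfrac14\|v\|^2.\tag{11}$$

To use finite precision, note that $W$ amounts to a transfer of $(\bar v_j-v_i)/n_i$ from each node $j$ to each of its neighbors $i$. Round $\bar v_j$, and then these transfers, to multiples of $N^{-8}$. Both endpoints compute the same transfer, so the invariant remains exact. Since $\|W\|\le1$, rounding changes the result of a phase by $O(N^{-5})$ in norm. By (11), with probability $1-O(1/N)$, we have $\|v\|\le N$ at the start of every phase. All numbers then have $O(\log N)$ bits.

After $J$ phases, the root mean square of $\sum_iv_i$ is at most $N2^{-J}+O(N^{-4})\le1/8$. So, with probability at least $15/16$, the integer nearest to the sum of the deposits is the required sum. Also, with probability at least $15/16$, at most $16JN/n$ nodes have made a deposit.

Finally, run $\lceil16JN/n\rceil$ blocks of $N-1$ rounds. In each block, every node relays the pair (index, deposit) of smallest index that it knows among the depositors not yet announced. By connectivity, the smallest such pair reaches a new node in every round until all nodes have it. Each block thus announces one deposit. The total number of rounds is $O(Jn^2+JN^2/n)=O(N^{4/3}\log N)$. ∎

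## V. Analysis of Distributed Optimization

**Theorem 9 (Convergence rate).** Let Assumption 1 hold, and let the summation protocol have duration $\tau$. For $\epsilon,\delta\in(0,1/2)$, put $k_\epsilon=\lceil4\sqrt\gamma\log(\sqrt{2\gamma}/\epsilon)\rceil$. Algorithm 1 can be run so that, with probability at least $1-\delta$, all nodes satisfy

$$\|x(k)-x^\star\|\le\sqrt{2\gamma}\,R\,r^k,\qquad k=0,\dots,k_\epsilon.\tag{12}$$

In particular, accuracy $\epsilon R$ is reached with $k_\epsilon$ gradient evaluations per node and messages of $O(d\log N)$ bits, in time

$$O\big(\tau k_\epsilon\log^2(Ndk_\epsilon/\delta)\big).$$

One may take $\tau=TN^{o(1)}$ under Assumption 2, and $\tau=O(N^{4/3}\log N)$ under Assumption 3.

*Proof.* Suppose that all sums so far are correct. Then the nodes agree on $x,y,z$, and $g=\sum_i\hat g_i$ satisfies

$$\|g-\nabla f(y)\|\le N\sqrt d\,\Delta_k/2=\theta h_{\max}Rr^k/4.$$

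Let $V=f(x)-f(x^\star)+\frac{h_{\min}}2\|z-x^\star\|^2$. First consider a step with $g=\nabla f(y)$, for which $f(x^+)\le f(y)-\|g\|^2/(2h_{\max})$. Expanding $\|z^+-x^\star\|^2$ and using $\theta(z-y)=y-x$ gives

$$V^+\le f(y)-f(x^\star)+g^\top\big[(1-\theta)(x-y)+\theta(x^\star-y)\big]+\frac{h_{\min}}2\big[(1-\theta)\|z-x^\star\|^2+\theta\|y-x^\star\|^2\big].$$

By strong convexity, the right side is at most $(1-\theta)V$.

The function $\sqrt{f-f(x^\star)}$ is $\sqrt{h_{\max}/2}$-Lipschitz. An error $\xi$ in $g$ therefore changes $\sqrt{V^+}$ by at most $\|\xi\|/\sqrt{h_{\max}}$. Hence

$$\sqrt{V_{k+1}}\le(1-\theta/2)\sqrt{V_k}+(\theta/4)\sqrt{h_{\max}}\,Rr^k.$$

Since $V_0\le h_{\max}R^2$, induction gives $\sqrt{V_k}\le\sqrt{h_{\max}}\,Rr^k$. This proves (12), and the same bound holds for $z(k)$ and $y(k)$.

Each $\nabla f_i$ is $h_{\max}$-Lipschitz, because $0\preceq\nabla^2f_i\preceq\nabla^2f$. For $k\ge1$, the entries of $\nu_i$ are thus bounded by

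$$\frac{h_{\max}\|y(k)-y(k-1)\|+\Delta_{k-1}/2}{\Delta_k}+\frac12\le10\gamma N\sqrt d.$$

For $k=0$, the same bound follows from the choice of $R$. Apply Lemma 1 with $b=O(\log(\gamma Nd))$ and failure probability $\delta/(dk_\epsilon)$. A union bound over coordinates and iterations completes the proof. ∎

For the lower bound, let each node make any finite number of queries to the gradient and the proximal maps of its own cost. Following [24], call a method *zero-respecting* if it obeys the following rule. Node $i$ may query or output, at time $t$, a point with nonzero $l$-th coordinate only if an earlier oracle answer with nonzero $l$-th coordinate was obtained at some node $j$ and time $s$ such that $j\leadsto i$ during $[s,t]$.

Gradient and AL methods started at zero obey this rule. So does Algorithm 1, because our protocols always return zero on the zero input.

**Theorem 10 (Lower bound on every network).** Fix any network satisfying Assumption 2. Let $\gamma>1$, $\epsilon\in(0,1/2)$, and $\varrho=(\sqrt\gamma-1)/(\sqrt\gamma+1)$, and let $d$ satisfy $\varrho^d\le\epsilon$. There are costs satisfying Assumption 1, with $R=\|x^\star\|$, for which the following holds. If a zero-respecting method reaches accuracy $\epsilon R$ at time $t$ with probability at least $1/2$, then

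$$t\ge T\Big(\frac{\sqrt\gamma-1}{16}\log\frac1{2\epsilon}-1\Big).$$

*Proof.* By (2) and continuity, there are nodes $a,b$ with $\mathbb P(a\leadsto b\text{ during }[0,T])=1/2$. By (3), the same holds from $b$ to $a$. Let $j_l=a$ for even $l$ and $j_l=b$ for odd $l$. Denote the coordinates of $x$ by $x_l$, put $x_0:=1$, and define

$$f(x)=\frac{h_{\min}}2\|x\|^2+\frac{h_{\max}-h_{\min}}8\Big[\sum_{l=0}^{d-1}(x_l-x_{l+1})^2+(1-\varrho)x_d^2\Big].$$

Give the term $(x_l-x_{l+1})^2$ to node $j_l$, and share the remaining terms equally. Assumption 1 holds, and the optimality conditions give $x_l^\star=\varrho^l$. The choice $R=\|x^\star\|$ is admissible, because $\|\nabla f_i(0)\|/h_{\max}\le(\gamma-1)/(4\gamma)\le\varrho$.

Let $t_0=0$, and let $t_l$ be the first time at which $j_{l-1}\leadsto j_l$ using activations after $t_{l-1}$. Suppose that a query is supported on the first $l$ coordinates. Its answer can leave that subspace only at node $j_l$, and, if $l\ge1$, only when the query has $x_l\ne0$. By induction, every query or output with a nonzero coordinate beyond the $l$-th is made at a node reached from $j_l$ after time $t_l$. Hence outputs at time $t$ vanish beyond coordinate $m:=\min\{l:t_l>t\}$.

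By the strong Markov property, the increments $t_l-t_{l-1}$ are independent, and each exceeds $T$ with probability $1/2$. The index $m$ is at most that of the $(\lfloor t/T\rfloor+1)$-th increment exceeding $T$. Thus $\mathbb E[m]\le2(t/T+1)$, and $m\le8(t/T+1)$ with probability at least $3/4$.

The squared relative error of any output is at least $\varrho^{2m}-\varrho^{2d}$, so success requires $\varrho^m\le2\epsilon$. With positive probability, success and the bound on $m$ occur together. The result follows from $\log(1/\varrho)\le2/(\sqrt\gamma-1)$. ∎

## VI. Example

Take two groups of $n=N/2$ nodes. Pairs within a group have rate $1/n$, and one link of rate $1$ joins the groups. A rumor fills a group in expected time $\sum_{j<n}n/(j(n-j))=O(\log N)$, so $T=O(\log N)$.

The test vector equal to $1$ on one group and $-1$ on the other gives $\chi_1\ge N/4$. The joining link gives $\chi_2\ge1$. Every spanning tree contains a link with mean waiting time $n$. The network factors in the resulting guarantees are as follows.

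| Method | Network factor |
|---|---|
| Pairwise gossip [4] | $\Omega(N)$ |
| Summation along a spanning tree | $\Omega(N)$ |
| Accelerated gossip [7], [8] | $\Omega(\sqrt N)$ |
| Theorems 2 and 9 | $N^{o(1)}$ |

## VII. Conclusion

On every gossip network, exact summation with short messages takes the time needed to spread one rumor, up to a factor $N^{o(1)}$. Up to that factor and logarithms, the spreading time also determines the best linear rate for problem (1) among zero-respecting methods. On arbitrary sequences of connected graphs, $O(N^{4/3}\log N)$ rounds suffice for summation.

Three questions remain open: whether the overhead in Theorem 2 can be made polylogarithmic, whether the same time is attainable without prior knowledge of the rates, and whether time-varying networks admit summation in nearly linear time.
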